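\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}

\title{Four ancestral lines and fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hammond and Sheffield showed that a walk on $\Z$, each of whose steps repeats the step taken a power law distributed time earlier, scales to fractional Brownian motion. We give a short proof under the original hypotheses. Given the forest that records which step copies which, the walk is a sum of independent variables. We show that four random sites of an interval lie in one tree with probability at most a constant times the cube of the probability that two do. This elementary inequality needs no regularity of the copying law, and it reduces the theorem to a variance computation and the classical central limit theorem. The proof uses no martingales, no Stein's method and no strong renewal theorem.
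\end{abstract}

\section{Introduction}

Fractional Brownian motion with Hurst parameter $H\in(0,1)$ is the continuous centered Gaussian process $Z$ on $[0,\infty)$ with covariance
\begin{equation}\label{fbm}
\E\big(Z(s)Z(t)\big)=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big).
\end{equation}
For $H>1/2$ its increments have long-range positive correlations. Hammond and Sheffield \cite{hs} found a nearest-neighbor walk in which such correlations arise by imitation: to take a step, the walker looks a random distance into the past and repeats the step found there. The purpose of this paper is to give a simpler proof of their theorem that this walk scales to $Z$.

To define the walk, fix a probability measure $\mu$ on $\N=\{1,2,\ldots\}$ and independent samples $k_z$, $z\in\Z$, of $\mu$. Joining each $z$ to its parent $z-k_z$ produces a random forest $G_\mu$ on $\Z$. The ancestral line of $z$ consists of $z$, its parent, the parent of its parent, and so on. Two sites are {\bf related} if they lie in the same tree, that is, if their ancestral lines meet. Given $G_\mu$, assign independent values to the trees, each being $1$ with probability $p$ and $-1$ otherwise, and let $X_z$ be the value of the tree containing $z$. (The law of $X$ is the measure $\lambda_p$ of \cite{hs}.) The walk is $S(n)=X_1+\cdots+X_n$, with $S(0)=0$, interpolated linearly to $[0,\infty)$.

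We will need only two statistics of the forest. With $[n]=\{1,\ldots,n\}$ and with $\tau$ running over the trees, these are
$$
V_n=\sum_\tau \big|\tau\cap[n]\big|^2
\qquad\textrm{and}\qquad
W_n=\sum_\tau \big|\tau\cap[n]\big|^4 .
$$
Let $q_k$ be the probability that $-k$ lies on the ancestral line of $0$. Thus $q_0=1$, and $q_k=0$ for $k<0$. Put $\kappa=\sum_k q_k^2$.

\begin{prop}\label{propfour}
Let $\mu$ be any probability measure on $\N$ for which $\kappa<\infty$. Then, for every $n\in\N$,
$$
\Var V_n\;\le\;\E W_n\;\le\;144\,\kappa^3\,n^{-2}\,(\E V_n)^3 .
$$
\end{prop}

The tail of $\mu$ enters only when we come to compute $\E V_n$.

\begin{definition}
A positive measurable function $f$ is regularly varying with index $\rho$ if $f(tx)/f(x)\to t^\rho$ as $x\to\infty$ for every $t>0$, and slowly varying if $\rho=0$. We write $\mu\in\Gamma_\alpha$ if there is a slowly varying $L$ such that
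\begin{equation}\label{tail}
\mu\{n,n+1,\ldots\}=n^{-\alpha}L(n),\qquad n\in\N .
\end{equation}
\end{definition}

\begin{prop}\label{propvar}
If $\mu\in\Gamma_\alpha$ with $\alpha\in(0,1/2)$, then $\kappa<\infty$ and, as $n\to\infty$,
$$
\E V_n\sim\frac{n^{2\alpha+1}L(n)^{-2}}{2\kappa\,\alpha(2\alpha+1)\,\Gamma(1-\alpha)^2\,\Gamma(2\alpha)\cos(\pi\alpha)} .
$$
\end{prop}

From these two propositions we deduce the main theorem of \cite{hs}.

\begin{theorem}\label{thm}
Let $\alpha\in(0,1/2)$, $p\in(0,1)$ and $\mu\in\Gamma_\alpha$, with $L$ as in (\ref{tail}). Define $\tilde c>0$ by
\begin{equation}\label{const}
\tilde c^{\,2}=\frac{\kappa}{2p(1-p)}\,\alpha(2\alpha+1)\,\Gamma(1-\alpha)^2\,\Gamma(2\alpha)\cos(\pi\alpha),
\end{equation}
and set
$$
S^n_p(t)=\tilde c\,n^{-1/2-\alpha}L(n)\big(S(nt)-(2p-1)nt\big),\qquad t\ge0 .
$$
Let $Z$ be fractional Brownian motion with Hurst parameter $H=\alpha+1/2$. There are couplings ${\rm C}_n$ of $S^n_p$ and $Z$ such that, for all $T>0$ and $\epsilon>0$,
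$$
\lim_{n\to\infty}{\rm C}_n\Big(\sup_{0\le t\le T}\big|S^n_p(t)-Z(t)\big|>\epsilon\Big)=0 .
$$
\end{theorem}

\subsection{Discussion regarding the proof}

Given $G_\mu$, the variable $S(n)$ is a sum of independent terms, one for each tree, and its variance is $4p(1-p)V_n$. It is therefore nearly Gaussian as soon as $V_n$ is concentrated and no single tree matters. Proposition \ref{propfour} gives both facts at once, because $\E V_n=o(n^2)$.

The original proof \cite{hs} instead reveals the steps in order of time. It applies a martingale central limit theorem, which requires a law of large numbers for a weighted sum of dependent conditional variances. It then uses an FKG inequality to control the maximum of the walk. Bierm\'e, Durieu and Wang \cite{bdw} streamlined the martingale argument, and extended it to random fields, by writing $X$ as a moving average of martingale differences. A weighted law of large numbers remains the key step there; see the discussion in \cite{dw}. None of these steps is needed below.

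The closest earlier work is that of Igelbrink and Wakolbinger \cite{iw}, who also closed a gap in the tightness argument of \cite{hs}. We take from them the plan of treating the forest first and the values second, as well as the inequality $\Var V_n\le\E W_n$, which is a summed form of their Lemma 2.6. They obtain Gaussianity from Stein's method and estimates on the coalescence of two, three and four lines. These estimates assume the strong renewal theorem, a pointwise asymptotic for $q_n$ that fails for some $\mu\in\Gamma_\alpha$. For general $\mu\in\Gamma_\alpha$ they rely on the martingale argument. Drogin \cite{drogin} likewise conditions on the genealogy in a long-range voter model, and controls it by heat kernel bounds.

What we add is the second inequality of Proposition \ref{propfour}. Under the strong renewal assumption, \cite[Corollary 2.4]{iw} bounds the probability that four random sites of $[n]$ are related by the power $3-\epsilon$ of the probability that two are. We obtain the power $3$ from a union bound and the Cauchy--Schwarz inequality, without estimating any individual $q_n$.

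\subsection{Further comments}\label{seccomments}

In the arXiv text of \cite{hs}, the constant (\ref{const}) is printed with $\Gamma(1-2\alpha)^2$ in place of $\Gamma(1-\alpha)^2$. This is a misprint: the correct factor appears in the proof of Lemma 3.1 there, and changes between two consecutive displays. By the reflection formula, (\ref{const}) agrees with the variance stated in \cite{iw}.

We do not assume that the support of $\mu$ has greatest common divisor one. Moreover, we use only that the values of the trees are independent and identically distributed, with finite positive variance. Theorem \ref{thm} thus holds for all such values, with their mean and variance replacing $2p-1$ and $4p(1-p)$. This removes both the strong renewal assumption and the fourth moment assumption from \cite[Theorem 1.1(B)]{iw}.

No result about the model is quoted in the proofs. We use three textbook theorems of probability, due to Lindeberg, Kolmogorov and Skorokhod, and recall each where it is applied. We also use two standard properties of a regularly varying function $f$ of index $\rho$ \cite[Theorems 1.5.2 and 1.5.6]{bgt}. First, $f(y)/f(x)\to t^\rho$ whenever $x\to\infty$ and $y/x\to t\in(0,\infty)$. Second, if $f$ and $1/f$ are locally bounded on $[1,\infty)$, then for each $\epsilon>0$ there is a $C$ for which Potter's bound holds:
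\begin{equation}\label{potter}
f(y)/f(x)\le C\,(y/x)^{\rho-\epsilon},\qquad 1\le y\le x .
\end{equation}
The value of $C$ may change from line to line.

\subsection{Structure of the paper}

Section \ref{sectrees} contains the main idea, the proof of Proposition \ref{propfour}. Proposition \ref{propvar} is proved in Section \ref{secvar}, and Theorem \ref{thm} in Section \ref{secconv}.

\section{The sizes of the trees}\label{sectrees}

In this section $n$ is fixed and $\mu$ is any law with $\kappa<\infty$. A {\bf line} from $x\in\Z$ is a random set $\{x,\,x-\xi_1,\,x-\xi_1-\xi_2,\ldots\}$, where the $\xi_j$ are independent with law $\mu$. Let $I_1,\ldots,I_4$ be independent uniform elements of $[n]$, independent of $G_\mu$, and let $\pi_m$ be the probability that $I_1,\ldots,I_m$ are all related. Since $V_n$ and $W_n$ count the related ordered pairs and quadruples in $[n]$,
\begin{equation}\label{count}
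\E V_n=n^2\pi_2,\qquad \E W_n=n^4\pi_4 .
\end{equation}

Let $B_1,\ldots,B_4$ be independent lines from $I_1,\ldots,I_4$. We turn them into coalescing lines in the usual way. Put $A_1=B_1$. For $j=2,3,4$ in turn, let $A_j$ follow $B_j$ down to its first point in $A_1\cup\cdots\cup A_{j-1}$, and from there follow the earlier line that it has hit. If there is no such point, put $A_j=B_j$. The $A_j$ have the joint law of the ancestral lines of the $I_j$. Indeed, when those lines are revealed one after another, each uses fresh variables $k_z$ until it reaches a site already visited. We may therefore read off from the $A_j$ which of the $I_j$ are related. Note that $A_j\subseteq B_1\cup\cdots\cup B_j$.

Write
$$
u_x=\Pro(x\in B_1)=\frac1n\sum_{j=1}^n q_{j-x},\qquad \|u\|^2=\sum_{x\in\Z}u_x^2 .
$$
The first of our two lemmas is an identity from \cite{hs}.

\begin{lemma}\label{lempair}
We have $\|u\|^2=\kappa\pi_2$.
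\end{lemma}
\noindent{\bf Proof.}
By independence, $\|u\|^2=\E|B_1\cap B_2|$. The lines $B_1$ and $B_2$ meet with probability $\pi_2$. Given that their highest common point is $x$, they continue as independent lines from $x$, and so have $\sum_k q_k^2=\kappa$ common points on average. $\Box$

\medskip
The second lemma concerns the mean number of points that $B_1$ shares with an independent line. Starting that line at the best possible site, rather than at a uniform site of $[n]$, gains at most a factor of two.

\begin{lemma}\label{lemstart}
For every $x\in\Z$, we have $\sum_y q_{x-y}u_y\le2\|u\|^2$.
\end{lemma}
\noindent{\bf Proof.}
Let $j\in[n]$. Since $j+[n]\subseteq[2n]$, we have $u_{z-j}\le u_z+u_{z-n}$ for every $z$. Shifting the index of summation,
$$
\sum_y q_{x-y}u_y=\sum_y q_{j-y}\,u_{y+x-j}\le\sum_y q_{j-y}\,(u_{y+x}+u_{y+x-n}).
$$
The average of the right-hand side over $j\in[n]$ is $\sum_y u_y(u_{y+x}+u_{y+x-n})$, which is at most $2\|u\|^2$ by the Cauchy--Schwarz inequality. $\Box$

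\medskip
\noindent{\bf Proof of Proposition \ref{propfour}.}
Consider the event that $I_1$ is related to $I_2$ and $I_3$ is related to $I_4$. Its probability is $n^{-4}\E V_n^2$. On this event $B_1$ meets $B_2$. If the four sites are not all related, then $A_3$ and $A_4$ avoid $A_1\cup A_2$, so that $A_3=B_3$ and $B_4$ meets $B_3$. By the independence of the $B_j$,
$$
n^{-4}\,\E V_n^2\le\pi_4+\pi_2^2 .
$$
In view of (\ref{count}), this says that $\Var V_n\le\E W_n$.

If all four sites are related, then each of $B_2,B_3,B_4$ meets some $B_k$ of smaller index. There are $1\cdot2\cdot3=6$ ways of choosing these indices. Each choice prescribes three meetings, which form either a star or a path on $\{1,2,3,4\}$. For a deterministic set $A\subseteq\Z$, put
$$
h(A)=\Pro(B_1\cap A\ne\emptyset)\le\sum_{x\in A}u_x .
$$
Conditioning on the central line shows that the meetings of a star occur with probability $\E\,h(B_1)^3$. For a path, condition on the two middle lines. By the inequality $2ab\le a^2+b^2$ and symmetry, its probability is
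$$
\E\big[{\bf 1}_{\{B_1\cap B_2\ne\emptyset\}}\,h(B_1)h(B_2)\big]
\le\E\big[{\bf 1}_{\{B_1\cap B_2\ne\emptyset\}}\,h(B_1)^2\big]=\E\,h(B_1)^3 .
$$
Hence $\pi_4\le6\,\E\,h(B_1)^3$.

For $x\ge y\ge z$, the renewal property gives $\Pro(x,y,z\in B_1)=u_x\,q_{x-y}\,q_{y-z}$. Expanding the cube, ordering the three points, and applying Lemma \ref{lemstart} twice,
$$
\E\,h(B_1)^3\le\E\Big(\sum_{x\in B_1}u_x\Big)^3
\le6\sum_x u_x^2\sum_y q_{x-y}u_y\sum_z q_{y-z}u_z\le24\,\|u\|^6 .
$$
By Lemma \ref{lempair}, then,
$$
\pi_4\le144\,\kappa^3\pi_2^3 ,
$$
and (\ref{count}) turns this into the second inequality of the proposition. $\Box$

\medskip
\noindent{\bf Remark.} The individual devices in this proof are classical. The union bound is in the spirit of the tree-graph inequalities of percolation \cite{an}, the comparison of a path with a star is a special case of an inequality of Sidorenko \cite{sid}, and the expansion of the cube is Kac's moment method \cite{fp}.

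\section{The variance of the walk}\label{secvar}

As in \cite{hs}, the variance is computed by Fourier analysis. We rescale Parseval's identity directly, as is done for related models in \cite{bdw,drogin}, so that no Tauberian theorem is required. The constants come from the classical improper integral
\begin{equation}\label{euler}
\int_0^\infty e^{is}s^{-a}\,ds=\Gamma(1-a)\,e^{i\pi(1-a)/2},\qquad 0<a<1 .
\end{equation}

\noindent{\bf Proof of Proposition \ref{propvar}.}
Let $\xi$ have law $\mu$, and put $F(x)=\Pro(\xi\ge x)$ and $P(\theta)=\E e^{i\theta\xi}$. The function $F$ is non-increasing, equals $1$ on $(0,1]$, and is regularly varying with index $-\alpha$. Fix $\beta\in(\alpha,1/2)$. By (\ref{potter}),
\begin{equation}\label{dom}
F(sx)/F(x)\le C\max\{1,s^{-\beta}\},\qquad s>0,\ x\ge1 .
\end{equation}

We begin with the well-known behavior of $P$ near zero. For $\theta,M>0$, we have $\E e^{i\min\{\theta\xi,M\}}=1+i\int_0^M e^{is}F(s/\theta)\,ds$, and therefore
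$$
\Big|P(\theta)-1-i\int_0^M e^{is}F(s/\theta)\,ds\Big|\le2F(M/\theta).
$$
Divide by $F(1/\theta)$ and let $\theta\downarrow0$. The integral tends to $\int_0^M e^{is}s^{-\alpha}ds$, by (\ref{dom}) and dominated convergence, and the right-hand side tends to $2M^{-\alpha}$. Letting $M\to\infty$ and using (\ref{euler}),
\begin{equation}\label{nearzero}
|1-P(\theta)|\sim\Gamma(1-\alpha)F(1/\theta),\qquad\theta\downarrow0 .
\end{equation}
By (\ref{dom}), $F(1/\theta)^{-1}\le C\theta^{-\beta}$ for $\theta\le1$. The even function $|1-P|^{-2}$ is thus integrable near $0$. Any other zero $\theta_0$ of $1-P$ is a period of $P$, since then $e^{i\theta_0\xi}=1$ almost surely. So $|1-P|^{-2}$ is integrable near every point, and hence on $[0,\pi]$.

Next, we claim that
\begin{equation}\label{parseval}
D_n:=\sum_{x\in\Z}\Big(\sum_{j=1}^n q_{j-x}\Big)^2
=\frac1\pi\int_0^\pi\Big(\frac{\sin(n\theta/2)}{\sin(\theta/2)}\Big)^2\frac{d\theta}{|1-P(\theta)|^2}.
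\end{equation}
For $0<r<1$, the summable sequence $\sum_{m\ge0}r^{m+1}\mu^{*m}$ has Fourier transform $(r^{-1}-P)^{-1}$. Parseval's identity gives (\ref{parseval}) with this sequence in place of $q$, and with $r^{-1}-P$ in place of $1-P$. As $r\uparrow1$, the sequence increases to $q$, while $|r^{-1}-P|$ decreases to $|1-P|$ because ${\rm Re}\,P\le1$. Monotone convergence proves the claim. In particular $\kappa=D_1<\infty$. Lemma \ref{lempair} and (\ref{count}) now give $\E V_n=D_n/\kappa$.

By (\ref{nearzero}), we may choose $\delta\in(0,1)$ so that $F(1/\theta)\le C|1-P(\theta)|$ on $(0,\delta]$. The interval $[\delta,\pi]$ contributes $O(1)$ to (\ref{parseval}). Substituting $\theta=s/n$ on $(0,\delta)$,
$$
\frac{F(n)^2}{n}\,D_n=\frac1\pi\int_0^{\delta n}\Big(\frac{\sin(s/2)}{n\sin(s/(2n))}\Big)^2\frac{F(n)^2}{|1-P(s/n)|^2}\,ds+o(1).
$$
By (\ref{dom}) with $x=n/s$, the integrand is at most $C\min\{s^{-2\beta},s^{-2}\}$, which is integrable on $(0,\infty)$. By (\ref{nearzero}) and dominated convergence, the right-hand side tends to $\Gamma(1-\alpha)^{-2}$ times
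$$
\frac2\pi\int_0^\infty\frac{1-\cos s}{s^{2+2\alpha}}\,ds
=\frac{\Gamma(1-2\alpha)\sin(\pi\alpha)}{\pi\alpha(2\alpha+1)}
=\frac1{2\alpha(2\alpha+1)\Gamma(2\alpha)\cos(\pi\alpha)} .
$$
The first equality follows from two integrations by parts and (\ref{euler}) with $a=2\alpha$, and the second from the reflection formula. Since $F(n)=n^{-\alpha}L(n)$, the proof is complete. $\Box$

\section{Convergence to fractional Brownian motion}\label{secconv}

\noindent{\bf Proof of Theorem \ref{thm}.}
Put $\bar S(t)=S(t)-(2p-1)t$, and let $Y_\tau$ be the value of the tree $\tau$ minus $2p-1$. Given $G_\mu$, the $Y_\tau$ are independent copies of a centered variable $Y$ of variance $v=4p(1-p)$. For integers $0\le l\le m$,
$$
\bar S(m)-\bar S(l)=\sum_\tau\big|\tau\cap(l,m]\big|\,Y_\tau .
$$
By translation invariance, the conditional variance of this increment given $G_\mu$ has the law of $vV_{m-l}$. In particular, Proposition \ref{propvar} gives
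\begin{equation}\label{sigma}
\sigma_n^2:=\Var S(n)=v\,\E V_n\sim\tilde c^{\,-2}\,n^{2H}L(n)^{-2}.
\end{equation}
We will show that $Z_n(t)=\bar S(nt)/\sigma_n$ converges in law to $Z$ in the space $C[0,\infty)$, with the topology of locally uniform convergence.

\medskip
\noindent{\it Finite dimensional distributions.}
Since $H<1$, we have $\E V_n=o(n^2)$. Proposition \ref{propfour} and the inequalities of Chebyshev and Markov then show that
\begin{equation}\label{lln}
vV_n/\sigma_n^2\to1\quad\textrm{and}\quad W_n/\sigma_n^4\to0\quad\textrm{in probability.}
\end{equation}
Put $\hat Z_n(t)=\bar S(\lfloor nt\rfloor)/\sigma_n$. This differs from $Z_n(t)$ by at most $\sigma_1/\sigma_n\to0$ in $L^2$. By (\ref{sigma}) and (\ref{lln}), for fixed $0\le s\le t$,
$$
\Var\big(\hat Z_n(t)-\hat Z_n(s)\,\big|\,G_\mu\big)\to(t-s)^{2H}\quad\textrm{in probability.}
$$
By polarization, the conditional covariances of $\hat Z_n$ converge in probability to (\ref{fbm}).

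Now fix $0<t_1<\cdots<t_d$ and real numbers $a_1,\ldots,a_d$, and write
$$
\sum_j a_j\hat Z_n(t_j)=\sum_\tau w_\tau Y_\tau,\qquad
w_\tau=\sigma_n^{-1}\sum_j a_j\,\big|\tau\cap(0,nt_j]\big| .
$$
The weights depend only on $n$ and $G_\mu$, and finitely many of them are non-zero. The convergence of the covariances, together with (\ref{sigma}) and (\ref{lln}), shows that, in probability,
\begin{equation}\label{weights}
v\sum_\tau w_\tau^2\to\gamma^2:=\Var\sum_j a_jZ(t_j),
\qquad
\max_\tau|w_\tau|\le\frac{C\,W_{\lfloor nt_d\rfloor}^{1/4}}{\sigma_n}\to0 .
\end{equation}

Lindeberg's theorem \cite[Theorem 5.12]{kal} says that sums of independent centered variables $\eta_{n,k}$, whose total variance tends to $\gamma^2$, converge in law to $N(0,\gamma^2)$ provided that $\sum_k\E[\eta_{n,k}^2;|\eta_{n,k}|>\epsilon]\to0$ for each $\epsilon>0$. For the variables $w_\tau Y_\tau$, with deterministic weights obeying (\ref{weights}), this sum is at most
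$$
\Big(\sum_\tau w_\tau^2\Big)\,\E\big[Y^2;\,|Y|\max_\tau|w_\tau|>\epsilon\big]\to0 .
$$
Every subsequence has a further subsequence along which (\ref{weights}) holds almost surely. Along it, the conditional characteristic function of $\sum_\tau w_\tau Y_\tau$ given $G_\mu$ tends almost surely to that of $N(0,\gamma^2)$. By bounded convergence, so does the unconditional one. As the subsequence and the $a_j$ were arbitrary, the finite dimensional distributions of $Z_n$ converge to those of $Z$.

\medskip
\noindent{\it Tightness.}
As is usual when $H>1/2$, second moments suffice. By (\ref{sigma}) and (\ref{potter}),
$$
\sigma_m^2\le C\sigma_n^2\,(m/n)^{1+\alpha},\qquad m\in[n].
$$
So the increment of $\bar S$ over an interval of length $\ell\le n$ with integer endpoints has second moment at most $C\sigma_n^2(\ell/n)^{1+\alpha}$. The same bound holds for an interval lying between two consecutive integers, where the second moment is $\ell^2\sigma_1^2\le\ell^{1+\alpha}\sigma_1^2$. Every interval of length at most $n$ splits into at most three intervals of these kinds. Hence
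$$
\E\,|Z_n(t)-Z_n(s)|^2\le C\,|t-s|^{1+\alpha},\qquad|t-s|\le1,
$$
with $C$ independent of $n$. Kolmogorov's criterion \cite[Corollary 16.9]{kal} states that continuous processes that start at $0$ and satisfy such a bound, with an exponent greater than one, are tight in $C[0,\infty)$. Thus $Z_n$ converges in law to $Z$.

\medskip
\noindent{\it The couplings.}
By (\ref{sigma}), $S^n_p$ is $Z_n$ multiplied by a deterministic factor that tends to one, so it too converges in law to $Z$. Skorokhod's theorem \cite[Theorem 4.30]{kal} states that convergence in law in a complete separable metric space can be realized as almost sure convergence on a single probability space. Applied to $C[0,\infty)$, it provides copies of the $S^n_p$ that converge almost surely to a copy of $Z$, uniformly on every $[0,T]$. We take ${\rm C}_n$ to be the joint law of the $n$th copy and the limit. $\Box$

\end{document}
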